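\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Lipschitz-Killing curvatures and algebraicity]{Lipschitz-Killing curvatures and the Chern-Osserman theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete minimal K\"ahler submanifold of $\R^n$ of complex dimension $d$ is quasi-projective, with rational Weierstrass forms, if and only if the total scalar curvature of its geodesic balls of radius $r$ is $O(r^{2d-2})$. This extends the Chern-Osserman theorem to all dimensions and solves a problem of Arezzo, Pirola and Solci. We also prove a converse to Dutertre's formula for the global Euler obstruction: an irreducible entire analytic set is algebraic as soon as one non-zero term of this formula, other than the last one, is finite.
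\end{abstract}

\maketitle

\section{Introduction}
In \cite{Du}, Corollary 5.3, Dutertre expressed the global Euler obstruction of an algebraic set $X\subset\C^n$ of pure dimension $d$ through the Lipschitz-Killing curvatures of its regular part:
\begin{equation}\label{Eu}
{\rm Eu}(X)=\sum_{k=0}^d(-1)^k\mu_k,\qquad
\mu_k=\lim_{R\to+\infty}\frac{(-1)^k}{(\pi R^2)^{d-k}}\int_{X_{\rm reg}\cap B_R}{\rm ch}_k\wedge\kappa^{d-k},
\end{equation}
where ${\rm ch}_k$ is the $k$-th Chern form and $\kappa$ is the K\"ahler form. The number $\mu_0$ measures the growth of the volume, $\mu_1$ measures the growth of the total scalar curvature, and $\pm\mu_d$ is the total Gauss-Bonnet curvature.

The limits $\mu_k\in[0,+\infty]$ also exist for transcendental sets and, using geodesic balls, for complete immersed submanifolds. We study the converse problem: does the finiteness of one of them force algebraicity? Two cases are classical. Stoll \cite{St} proved that a closed analytic set with $\mu_0<\infty$ is algebraic. Chern and Osserman \cite{Os,CO} proved that a complete minimal surface of finite total curvature is a compact Riemann surface minus finitely many points, with meromorphic Weierstrass forms. This is the case $d=k=1$.

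In higher dimensions the Weierstrass representation applies to minimal isometric immersions $f:M\to\R^n$ of K\"ahler manifolds, also called pluriminimal immersions. They include all oriented minimal surfaces and all complex submanifolds. Arezzo, Pirola and Solci \cite{APS} raised the problem of extending Osserman's theorem to them. The hypothesis has to be changed, because for $d\ge2$ only the affine planes have finite total scalar curvature (Dong and Lin \cite{DL}). Our main result (see Theorem \ref{Main}) states that, for $M$ complete and connected,
$$\liminf_{r\to+\infty}\frac{1}{r^{2d-2}}\int_{D_r(p)}|\Scal|\,dv<\infty
\iff
\begin{array}{l} M \hbox{ is quasi-projective and}\\ \partial f_1,\ldots,\partial f_n\hbox{ are rational.}\end{array}$$
Here $D_r(p)$ is a geodesic ball, so the condition on the left is intrinsic. Nothing is assumed about properness, volume growth, topology or the pointwise size of the curvature. When the condition holds, $f$ is proper, all the $\mu_k$ are integers and
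$$\chi(M)=\sum_{k=0}^d(-1)^k\mu_k.$$

The main new step is an inequality which bounds the volume by the scalar curvature (see Theorem \ref{Volume}). If $M$ is not flat, then for $r$ large
$$\vol D_{r/C}(p)\le C\,r^2\int_{D_{2r}(p)}|\Scal|\,dv,$$
where $C$ depends only on $n$. For surfaces, estimates of this type go back to Fiala \cite{Fi}. Once the volume is under control, we compactify $M$ by means of $L^2$ estimates and Siegel's counting argument. This method is due to Mok \cite{Mok}, Demailly \cite{De85}, Nadel and Tsuji \cite{NT} and Mok and Zhong \cite{MZ}, whose theorems assume conditions on the volume and pointwise conditions on the curvature. We follow Demailly in the use of Monge-Amp\`ere masses.

In Section 6, we return to singular sets and treat the other terms of (\ref{Eu}). For an irreducible closed analytic set $X\subset\C^n$ and $0\le k<d$, we prove (Theorem \ref{Analytic}) that
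$$\mu_k<\infty\ \hbox{ and }\ \mu_{k+1}\neq0\quad\Longrightarrow\quad X\hbox{ is algebraic.}$$
The second condition cannot be dropped. For instance, the total Gauss-Bonnet curvature of a smooth closed hypersurface of $\C^5$ can be any number strictly between $0$ and $1$ (Proposition \ref{Examples}). The integrals in (\ref{Eu}) were studied for analytic sets by Griffiths \cite{Gr}, whose integral-geometric formula we use.

We fix some notation:
\begin{itemize}
\item $b_k$ is the volume of the unit ball of $\R^k$ and $G(k,n)$ is the Grassmannian of complex $k$-planes in $\C^n$; Grassmannians and spheres carry their invariant probability measures,
\item $B_R$ is the Euclidean ball of radius $R$ centered at $0$, $D_r(q)$ is an open geodesic ball and $dv$ is the Riemannian measure,
\item $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $a\cdot b=\sum a_jb_j$ for $a,b\in\C^n$.
\end{itemize}

Section 2 defines the numbers $\mu_k$ for minimal K\"ahler submanifolds. Section 3 contains the volume inequality and Section 4 the compactification. In Section 5, we prove the Gauss-Bonnet formula and the main theorem. Section 6, on analytic sets, is independent of Sections 3 to 5.

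\section{Curvatures of minimal K\"ahler submanifolds}
In Sections 2 to 5, $M$ is a connected complete K\"ahler manifold of complex dimension $d\ge1$, $p$ is a point of $M$ and $f:M\to\R^n$ is a minimal isometric immersion.

By a theorem of Dajczer and Rodr\'{\i}guez \cite{DR}, $f$ is pluriharmonic. Hence $\varphi=\sqrt2\,\partial f$ is a closed holomorphic $1$-form with values in $\C^n$. For every real tangent vector $v$, we have
\begin{equation}\label{Weier}
df(v)=\sqrt2\,{\rm Re}\,\varphi(v),\qquad |\varphi(v)|=|v|,\qquad \varphi(v)\cdot\varphi(v)=0.
\end{equation}
The local primitives $F$ of $\varphi$ are holomorphic isometric immersions into $\C^n$. They differ by translations, so they have the same second fundamental form $II$. The Gauss equation gives $\Scal=-|II|^2$.

The tangent bundle of $M$, with its metric, is the pull-back of the tautological bundle $\mathcal T$ by the Gauss map $q\mapsto\varphi(T_qM)\in G(d,n)$. We put
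$$\gamma_k=(-1)^k{\rm ch}_k(M).$$
This closed form is positive, because the $k$-th Chern form of $\mathcal T^*$ is the average of the unitary translates of a Schubert variety (see \cite{Gr}). The Lipschitz-Killing measures of $M$ are $\Lambda_{2e}=\frac1{e!}{\rm ch}_{d-e}\wedge\kappa^e$ (\cite{Du}, Lemma 2.2). In particular, $\Lambda_{2d-2}=\frac1{4\pi}\Scal\,dv$.

For $y\in\R^n$, the function $\rho_y=|f-y|^2$ satisfies
\begin{equation}\label{rho}
i\partial\bar\partial\rho_y=2\kappa,\qquad|\nabla\rho_y|\le2\sqrt{\rho_y}.
\end{equation}
We write $\rho=\rho_0$. We also recall that $i\partial u\wedge\bar\partial u\le\frac12|\nabla u|^2\kappa$ for a real function $u$.

\begin{lemma}\label{Mono}
Let $1\le e\le d$ and let $m$ be the measure $\gamma_{d-e}\wedge\kappa^e$. Let $t$ be a proper $1$-Lipschitz function on $M$ such that $t\ge|f-y|$ for some $y\in\R^n$. Then $s^{-2e}m(\{t<s\})$ is a non-decreasing function of $s>0$.
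\end{lemma}
\proof Let $\Psi=\gamma_{d-e}\wedge\kappa^{e-1}$. At a point where $|\nabla u|=1$, the form $\beta=2i\partial u\wedge\bar\partial u$ satisfies $\beta\le\kappa$ and $\beta^2=0$. So $\kappa^e-e\beta\wedge\kappa^{e-1}=(\kappa-\beta)^e$ is strongly positive. Therefore
$$0\le i\partial u\wedge\bar\partial u\wedge\Psi\le\frac1{2e}|\nabla u|^2\,m$$
for every $u$. Let $\zeta$ be a Lipschitz function with compact support. By (\ref{rho}), Stokes' formula and the Cauchy-Schwarz inequality,
$$2\int\zeta\,dm=-\int i\partial\zeta\wedge\bar\partial\rho_y\wedge\Psi\le\frac1e\int t\,|\nabla\zeta|\,dm.$$
We take $\zeta=\eta(t/s)$, where $\eta$ is a smooth non-increasing cut-off function. Then $t|\nabla\zeta|\le s\,\partial\zeta/\partial s$, so $s^{-2e}\int\zeta\,dm$ is non-decreasing. It remains to let $\eta$ increase to the characteristic function of $[0,1)$. \endproof

For $k=0$, the next proposition is a special case of a theorem of Florit-Simon \cite{FS}.

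\begin{proposition}\label{Limits}
Let $0\le k\le d$, $e=d-k$ and $m=\gamma_k\wedge\kappa^e$. The following limits exist in $[0,+\infty]$ and
$$\mu_k:=\lim_{r\to+\infty}\frac{m(D_r(p))}{(\pi r^2)^e}=\lim_{R\to+\infty}\frac{m(\{|f|<R\})}{(\pi R^2)^e}=\sup_{R>0}\frac{m(\{|f|<R\})}{(\pi R^2)^e}.$$
If $\mu_0<\infty$, then $f$ is proper.
\end{proposition}
\proof The equalities are clear if $e=0$. Otherwise, we apply Lemma \ref{Mono} to $t=\max(|f|,\dist(p,\cdot)-a)$, where $a>0$. For $s\ge R$, we get
$$R^{-2e}\,m\big(\{|f|<R\}\cap D_{a+R}(p)\big)\le s^{-2e}\,m(D_{a+s}(p)).$$
Letting $s$ and then $a$ tend to infinity, we find
$$R^{-2e}\,m(\{|f|<R\})\le\liminf_{r\to+\infty}r^{-2e}\,m(D_r(p)).$$
The inclusion $D_r(p)\subset\{|f|<r+|f(p)|\}$ gives the opposite inequalities.

Lemma \ref{Mono} with $t=\dist(q,\cdot)$ and $y=f(q)$ shows that $\vol D_1(q)\ge b_{2d}$ for every $q$. If $\mu_0<\infty$, then $\{|f|<R+1\}$ has finite volume, so it cannot contain infinitely many disjoint unit balls. Hence $\{|f|\le R\}$ is bounded in $M$, and therefore compact. \endproof

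In particular,
$$\mu_1=\lim_{r\to+\infty}\frac{1}{4\pi\,b_{2d-2}\,r^{2d-2}}\int_{D_r(p)}|\Scal|\,dv.$$

Let $\tau=\log(1+\rho)$ and $\alpha=dd^c\tau$. From (\ref{rho}) we get $d\rho\wedge d^c\rho\le\rho\,dd^c\rho$, and so
\begin{equation}\label{alpha}
e^{-2\tau}\kappa\le\pi\alpha\le\kappa,\qquad\pi\,d\tau\wedge d^c\tau\le\kappa.
\end{equation}
The same computation shows that $\log(\delta+\rho_y)$ is plurisubharmonic for all $\delta>0$, hence also for $\delta=0$. If $f$ is proper and $s$ is a regular value of $\rho$, Stokes' formula gives
$$\int_{\rho<s}\gamma_k\wedge\alpha^{d-k}=\frac{1}{(\pi(1+s))^{d-k}}\int_{\rho<s}\gamma_k\wedge\kappa^{d-k}.$$
Consequently, when $f$ is proper,
\begin{equation}\label{mass}
\mu_k=\int_M\gamma_k\wedge\alpha^{d-k}.
\end{equation}

\begin{definition}
The immersion $f$ is algebraic if $M$ is biholomorphic to a Zariski open subset of a projective manifold in such a way that the components of $\varphi$ are rational $1$-forms.
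\end{definition}

This is the usual terminology for minimal surfaces. As the catenoid shows, the image $f(M)$ need not be semi-algebraic.

\section{Volume and scalar curvature}
In this section, we bound $\mu_0$ in terms of $\mu_1$. We foliate $M$ by its linear sections of dimension one. The scalar curvature controls the volume of the set of points near which the leaves are curved. On the other hand, if most leaves through a point are almost flat, then so is $M$.

We begin with two lemmas on surfaces. The Gaussian curvature is denoted by $K$.

\begin{lemma}\label{Hadamard}
Let $S$ be a complete simply connected surface with $K\le0$ and let $y\in S$. Let $Q$ be the set of points $q$ such that $a=\dist(q,y)\le r$ and $\int_{D_a(q)}|K|\le\pi/12$. Then the area of $Q$ is at most $100\,r^2$.
\end{lemma}
\proof We divide $S$ into $25$ closed sectors with vertex $y$ and angle $2\pi/25<\pi/12$. The set $Q$ is compact. In a given sector, let $q$ be a point of $Q$ at maximal distance $a$ from $y$. We claim that every point $q'$ of $Q$ in this sector lies in the closed disc $\Delta$ of center $q$ and radius $a$.

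Otherwise, the geodesic segment from $y$ to $q'$, which starts by entering $\Delta$, meets $\partial\Delta$ again at a point $z$ with $0<\dist(y,z)\le a$. The triangle $qyz$ lies in $\Delta$, which is convex. Its angles are at most those of the Euclidean triangle with the same sides. So its angle at $q$ is at most $\pi/3$ and its angle at $z$ is at most $\pi/2$. Its angle at $y$ is less than $\pi/12$. The sum of the angles is then less than $\pi-\pi/12$, which contradicts the Gauss-Bonnet formula.

For $s\le a$, the length $L(s)$ of $\partial D_s(q)$ satisfies $L'(s)=2\pi+\int_{D_s(q)}|K|\le8$. So the area of $\Delta$ is at most $4r^2$. \endproof

The second lemma is a standard small energy estimate (compare \cite{CS}).

\begin{lemma}\label{Curve}
There is $\epsilon\in(0,\pi/12]$, depending only on $n$, with the following property. Let $u:S\to\C^n$ be a holomorphic isometric immersion of a complete surface and let $q\in S$ be such that $\int_{D_r(q)}|K|\le\epsilon$. Let $\ell$ be a linear form of norm $1$ whose restriction to the tangent line at $q$ has norm at least $1/2$. Then the local inverse at $q$ of the function $\ell(u-u(q))$ extends to a holomorphic map $\{|t|<r/30\}\to S$ whose derivative has norm at most $3$.
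\end{lemma}
\proof Suppose first that $|K|\le4/r^2$ on $D_{r/2}(q)$. The tangent line turns with speed $\sqrt{|K|/2}$, so the norm of $\ell$ on it is at least $1/3$ on $D_{r/10}(q)$. We obtain the inverse by lifting the radii of the disc $\{|t|<r/30\}$.

Suppose now that this bound on $K$ fails. The function $(r-\dist(q,\cdot))|K|^{1/2}$ has a maximum greater than $1$ at some $y\in D_r(q)$. Put $s=|K(y)|^{-1/2}$. Then $D_{s/2}(y)\subset D_r(q)$ and $|K|\le4/s^2$ on $D_{s/2}(y)$. By the first case, $D_{s/2}(y)$ contains a holomorphic graph of slope at most $3$ over the disc of radius $s/30$ in its tangent line at $y$. By the Cauchy estimates, $|K|\ge1/(2s^2)$ over a concentric disc of radius $cs$, where $c>0$ depends only on $n$. Hence $\int_{D_r(q)}|K|\ge\pi c^2/2$, which is impossible if $\epsilon$ is small. \endproof

We fix this $\epsilon$ and a radius $r>0$. For $H\in G(d-1,n)$, let $\pi_H$ be the orthogonal projection onto $H$. Let $J_H(q)\in[0,1]$ be the product of the $d-1$ singular values of $\pi_H\circ\varphi:T_qM\to H$. If $d=1$, then $J_H=1$. For almost all $H$, the function $J_H$ is not identically zero, and we only consider such $H$.

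Let $F$ be a primitive of $\varphi$ on the universal covering $\widetilde M$. The deck transformations change $F$ by translations. So the union of the regular fibres of $\pi_H\circ F$ is the preimage of a subset $M_H$ of $M$. By Sard's theorem, $M_H$ has full measure. It is foliated by the images of the components of these fibres. The leaves are complete, and their curvature $K_H$ is non-positive.

For $q\in M_H$, let $S_q$ be the tangent plane at $q$ of the leaf, endowed with the metric pulled back by the exponential map of the leaf. It is the universal covering of the leaf. We put
$$E_H=\Big\{q\in M_H\cap D_r(p)\ :\ \int_{\{v\in S_q,\ |v|<r\}}|K_H|>\epsilon\Big\}.$$

\begin{lemma}\label{Transport}
We have
$$\int_{E_H}J_H^2\,dv\le\frac{400\,r^2}{\epsilon}\int_{D_{2r}(p)}|II|^2\,dv.$$
\end{lemma}
\proof Let us check first that
\begin{equation}\label{leaf}
J_H^2\,|K_H|\le4|II|^2.
\end{equation}
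Let $u(t)$ be a holomorphic parametrization of the image by $F$ of a leaf, with $|u'|=1$ and $u''\perp u'$ at $t=0$. At this point $K_H=-2|u''|^2$. We write $u''=w+II(u',u')$, where $w$ is tangent to $F(\widetilde M)$ and orthogonal to $u'$. Since $\pi_H(u'')=0$ and all the singular values are at most $1$, we have $J_H|w|\le|\pi_H(w)|\le|II|$. This gives (\ref{leaf}).

On the set of pairs $(q,v)$ with $q\in M_H$ and $v\in S_q$, let $\lambda$ be the measure obtained by integrating the area of $S_q$ against the measure $J_H^2\,dv$ of $M$. Let $c_v$ be the geodesic of the leaf with initial velocity $v$. We claim that the involution
$$\iota(q,v)=(c_v(1),-c_v'(1))$$
preserves $\lambda$. By the coarea formula, the measure $J_H^2\,dv$ on $\widetilde M$ is the integral of the areas of the fibres $L$ of $\pi_H\circ F$ against the Lebesgue measure of $H$. For a regular fibre, the corresponding measure on $TL$ is the pull-back of the product measure by the local diffeomorphism $(q,v)\mapsto(q,c_v(1))\in L\times L$. This map transforms $\iota$ into the exchange of the two factors. So the claim holds on $\widetilde M$. The deck transformations preserve the measure and commute with $\iota$. Hence $\iota$ sends a fundamental domain to a fundamental domain, and the claim holds on $M$.

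For $q\in E_H$, let $s(q)<r$ be the smallest radius for which the disc of $S_q$ centered at $0$ has total curvature $-\epsilon$. We put $\Theta(q,v)=|K_H(c_v(1))|$ if $q\in E_H$ and $|v|\le s(q)$, and $\Theta(q,v)=0$ otherwise. Then
$$\epsilon\int_{E_H}J_H^2\,dv=\int\Theta\,d\lambda=\int\Theta\circ\iota\,d\lambda.$$
If $\Theta(\iota(y,v))$ is not zero, it is equal to $|K_H(y)|$. In this case $y\in D_{2r}(p)$, and $v$ belongs to the set $Q$ of Lemma \ref{Hadamard} for the surface $S_y$ and its origin. So the last integral is at most $100\,r^2\int_{D_{2r}(p)}|K_H|J_H^2\,dv$. We conclude with (\ref{leaf}). \endproof

The next lemma rests on the principle that a power series is controlled by its restrictions to sufficiently many complex lines (see \cite{SW}).

\begin{lemma}\label{Hartogs}
There are $\delta>0$ and $C_1\ge1$, depending only on $n$, with the following property. Let $q\in D_r(p)$ belong to $M_H$ for almost all $H$, and assume that
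$$\int_{G(d-1,n)}{\bf 1}_{E_H}(q)\,J_H(q)^2\,dH<\delta.$$
Then $|II|\le C_1/r$ on $D_{r/C_1}(q)$.
\end{lemma}
\proof Let $\mathcal U$ be the set of $P\in G(d,n)$ such that all the singular values of the projection $\varphi(T_qM)\to P$ are at least $1/2$. Its measure $\delta_0>0$ does not depend on $q$. We obtain a uniformly distributed $H$ by choosing first $P\in G(d,n)$, then a unit vector $v\in P$, and putting $H=P\cap v^\perp$. If $P\in\mathcal U$, then $J_H(q)^2\ge4^{1-d}$. So, for $\delta\le4^{1-d}\delta_0/2$, there are $P\in\mathcal U$ and a subset $V$ of the unit sphere of $P$, of measure at least $1/2$, such that $q\in M_H\setminus E_H$ for all $v\in V$.

Let $F$ be the local primitive with $F(q)=0$. Its image is the graph of a holomorphic germ $h:(P,0)\to(P^\perp,0)$. The leaf associated with $v$ is parametrized by $tv+h(tv)$. For $v\in V$, we apply Lemma \ref{Curve} to $S_q$ and $\ell=\langle\cdot,v\rangle$. It shows that $h(tv)$ extends to $\{|t|<r/30\}$ and is bounded by $r$ there. The homogeneous components $h_j$ of $h$ therefore satisfy
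$$|h_j(v)|\le r\,(30/r)^j\qquad\hbox{for }v\in V.$$

Let $g$ be a homogeneous polynomial of degree $j\ge1$ on $P$, such that $|g|$ reaches its maximum $1$ on the unit sphere at $v_0$. The function $\frac1j\log|g|-\log3$ is subharmonic and non-positive on the ball of center $v_0$ and radius $2$, which contains the unit ball. By the mean value inequality and homogeneity, the mean of $\log|g|$ on the unit sphere is at least $-cj$, where $c$ depends only on $d$. Since $\log|g|\le0$ there, we get $\sup_V|g|\ge e^{-2cj}$.

We apply this to the coordinates of the $h_j$. We find that $h$ extends to a ball of radius $2r/C_1$ on which its second derivatives are $O(1/r)$. Increasing $C_1$, we may assume that the graph $\Gamma$ of this extension satisfies $|II_\Gamma|\le C_1/r$. A geodesic of $M$ starting from $q$, of length less than $r/C_1$, corresponds to a geodesic of $\Gamma$ with the same initial velocity and the same length. Along these geodesics, $|II|^2$ and $|II_\Gamma|^2$ are real analytic functions of the arc length which agree near $0$. So they agree everywhere. \endproof

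\begin{theorem}\label{Volume}
There is a constant $C$, depending only on $n$, such that if $r\,|II(p)|>C$, then
$$\vol D_{r/C}(p)\le C\,r^2\int_{D_{2r}(p)}|\Scal|\,dv.$$
\end{theorem}
\proof Assume that $r|II(p)|>C_1$. Then the conclusion of Lemma \ref{Hartogs} is false for every $q\in D_{r/C_1}(p)$. By Fubini's theorem, almost every $q$ belongs to $M_H$ for almost all $H$. Hence
$$\delta\,\vol D_{r/C_1}(p)\le\int_{G(d-1,n)}\int_{E_H}J_H^2\,dv\,dH,$$
and we apply Lemma \ref{Transport}. \endproof

\begin{corollary}\label{Proper}
If $\mu_1<\infty$, then $\mu_0<\infty$ and $f$ is proper.
\end{corollary}
\proof If $\Scal$ vanishes identically, then $f$ is totally geodesic by the Gauss equation. It is then an isometry onto an affine plane. Otherwise, we choose $p$ with $II(p)\ne0$ and combine Theorem \ref{Volume} with Proposition \ref{Limits}, which also shows that the $\mu_k$ do not depend on $p$. \endproof

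\section{Scalar curvature and algebraicity}
In this section, we assume that $\mu_1<\infty$ and we show that $f$ is algebraic. By Corollary \ref{Proper}, $\mu_0$ is finite and $\rho$ is a strictly plurisubharmonic exhaustion function. In particular, $M$ is Stein.

Let $a=2d+3$ and $d\sigma=e^{-a\tau}dv$. This measure is finite because $\mu_0<\infty$. Let $\mathcal K$ be the canonical bundle of $M$. Its Chern form is $\gamma_1$. For $k\ge1$, we consider the vector space
$$\cR_k=\Big\{s\in H^0(M,\mathcal K^k)\ :\ \int_M|s|^{2/k}\,d\sigma<\infty\Big\}.$$
By H\"older's inequality, $\cR_k\cR_l\subset\cR_{k+l}$. For $I\subset\{1,\ldots,n\}$, let $\varphi_I$ be the exterior product of the $\varphi_j$, $j\in I$. These forms are bounded, so $\varphi_I\in\cR_1$ when $|I|=d$.

\begin{lemma}\label{Jensen}
There is a constant $A$ such that, for all $k$ and all $s_0,\ldots,s_N\in\cR_k$ not all zero, the positive current $\Xi=k\gamma_1+dd^c\log\sum|s_i|^2$ satisfies
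$$\int_M\Xi\wedge\alpha^{d-1}\le Ak.$$
Moreover, the spaces $\cR_k$ are finite dimensional and $\dim\cR_k=O(k^d)$.
\end{lemma}
\proof The function $w=(\sum|s_i|^2)^{1/k}$ belongs to $L^1(\sigma)$. For $0<\delta<1$, let $u=\log(\delta+w^k)$ and $\Xi_\delta=k\gamma_1+dd^cu$. Since $\gamma_1\ge0$, a local potential of $\Xi_\delta$ is the logarithm of a sum of exponentials of plurisubharmonic functions. So $\Xi_\delta\ge0$. As $\Xi_\delta$ tends weakly to $\Xi$, it is enough to bound the mass of $\Xi_\delta$.

Let $\eta\ge0$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For $T\ge1$, we put $\zeta=\eta(\tau/T)$. Then $|dd^c\zeta\wedge\alpha^{d-1}|\le c\,\beta_T/T$, where $c$ depends only on $\eta$ and
$$\beta_T={\bf 1}_{\{\tau<2T\}}\Big(\alpha^d+\frac1T\,d\tau\wedge d^c\tau\wedge\alpha^{d-1}\Big).$$
For regular values $t$, we have $\int_{\tau=t}d^c\tau\wedge\alpha^{d-1}=\int_{\tau<t}\alpha^d\le\mu_0$. So the mass of $\beta_T$ is at most $3\mu_0$. By (\ref{alpha}), we also have $\beta_T\le c'e^{2aT}\sigma$, with $c'$ independent of $T$. Now
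$$|u|\le|\log\delta|+k\log(1+w)\le|\log\delta|+2akT+k\,e^{-2aT}(1+w).$$
Hence $\int|u|\,\beta_T\le6ak\mu_0T+O(1)$ as $T\to+\infty$. Integrating by parts and using (\ref{mass}), we obtain
$$\int\zeta\,\Xi_\delta\wedge\alpha^{d-1}=k\int\zeta\,\gamma_1\wedge\alpha^{d-1}+\int u\,dd^c\zeta\wedge\alpha^{d-1}\le k(\mu_1+6ac\mu_0)+o(1).$$
This proves the first assertion.

For a single non-zero section $s$, the current $\Xi$ is the divisor of $s$. The form $\alpha$ is strictly positive near $p$. So, by Lelong's inequality in a chart, the order of $s$ at $p$ is at most $A'k$, with $A'$ independent of $s$ and $k$. Thus $\cR_k$ injects into a space of jets at $p$ of dimension $O(k^d)$. \endproof

\begin{lemma}\label{Jets}
The $1$-jets of an element of $\cR_1$ at two distinct points can be prescribed arbitrarily.
\end{lemma}
\proof We use the H\"ormander-Demailly theorem \cite{De82}. It says that if $\psi$ is plurisubharmonic on the Stein manifold $M$, with $dd^c\psi\ge\alpha$, and if $g$ is a $\bar\partial$-closed $(d,1)$-form with $\int|g|_\alpha^2e^{-\psi}\alpha^d<\infty$, then $g=\bar\partial u$ with $\int|u|^2e^{-\psi}dv<\infty$. Given two distinct points $q_1$ and $q_2$, we take
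$$\psi=\tau+(d+1)\log|f-f(q_1)|^2+(d+1)\log|f-f(q_2)|^2.$$
The poles of $\psi$ are isolated. Let $s'$ be a smooth $(d,0)$-form with compact support, which is holomorphic near $q_1$ and $q_2$ with the prescribed jets, and which vanishes near the other poles. We solve $\bar\partial u=\bar\partial s'$. Near $q_i$, the form $u$ is holomorphic and $e^{-\psi}\ge c\,\dist(q_i,\cdot)^{-2d-2}$. So the $1$-jet of $u$ at $q_i$ is zero. Since $\psi\le a\tau+O(1)$, the form $s'-u$ belongs to $\cR_1$. \endproof

\begin{proposition}\label{Algebraic}
If $\mu_1<\infty$, then $f$ is algebraic.
\end{proposition}
\proof By the two previous lemmas, a basis $s_0,\ldots,s_N$ of $\cR_1$ defines an injective holomorphic immersion $\Phi:M\to\PP^N$. For this basis, the current $\Xi$ of Lemma \ref{Jensen} is the pull-back of the Fubini-Study form. By (\ref{alpha}), we get $\int|d\Phi|^2e^{-2(d-1)\tau}dv<\infty$. Hence $|d\Phi|\in L^2(\sigma)$.

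Let $y_i=s_i/s_0$. For $|J|=d-1$, the expression $w_{iJ}=s_0^2\,dy_i\wedge\varphi_J$ defines a holomorphic section of $\mathcal K^3$, and
$$|w_{iJ}|^{2/3}\le c\Big(\sum_l|s_l|^2\Big)^{2/3}\big(|d\Phi|^2\big)^{1/3}.$$
By H\"older's inequality, $w_{iJ}\in\cR_3$.

The space $\cR_3$ contains the products of three elements of $\cR_1$, so it also defines an injective immersion of $M$ into a projective space. The Zariski closure of the image is irreducible. The part of degree $l$ of its homogeneous coordinate ring injects into $\cR_{3l}$, so its dimension is $d$ by Lemma \ref{Jensen}. Let $Y$ be its normalization. The immersion lifts to an injective holomorphic map $M\to Y$. Since $Y$ is normal of dimension $d$, this map is an open embedding. We regard $M$ as an open subset of $Y_{\rm reg}$.

Quotients of elements of $\cR_3$ are rational functions on $Y$. This applies to
$$y_i=\frac{s_is_0^2}{s_0^3},\qquad\frac{\varphi_I}{s_0}=\frac{\varphi_Is_0^2}{s_0^3},\qquad\frac{dy_i\wedge\varphi_J}{s_0}=\frac{w_{iJ}}{s_0^3},$$
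where $|I|=d$ and $|J|=d-1$. We fix $I$ such that $\varphi_I\not\equiv0$. By Cramer's rule, all the forms $dy_i$ and $\varphi_l$ are linear combinations of the $\varphi_j$, $j\in I$, whose coefficients are rational functions. As $\Phi$ is an immersion, the $dy_i$ generically span the cotangent space. So the $\varphi_j$, $j\in I$, are rational forms, and then so are all the $\varphi_l$.

Let $Y_0$ be the set of points of $Y_{\rm reg}$ at which $\varphi$ is regular and injective on the tangent space. It is Zariski open, hence connected, and it contains $M$. The formula $|v|=|\varphi(v)|$ extends the metric of $M$ to $Y_0$. Since $M$ is complete, every geodesic of $Y_0$ that meets $M$ stays in $M$. Therefore $M=Y_0$. It remains to resolve the singularities of $Y$. \endproof

\section{The Gauss-Bonnet formula and the Chern-Osserman theorem}
We first compute the numbers $\mu_k$ when $f$ is algebraic. By Hironaka's theorem, we can write $M=Y\setminus Z$, where $Y$ is a projective manifold, $Z$ is a divisor with simple normal crossings and the Gauss map extends to $Y$. The pull-back $\widetilde T$ of $\mathcal T$ extends $TM$. It plays the role of the Nash bundle.

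Let $z_1\cdots z_m=0$ be an equation of $Z$ in a coordinate polydisc. Subtracting the periods of the closed form $\varphi$, we can write
$$\varphi=dg+\sum_{i=1}^mc_i\frac{dz_i}{z_i},$$
where $g$ is meromorphic with values in $\C^n$ and poles on $Z$. The vectors $c_i$ are real, because ${\rm Re}\,\varphi$ is exact. Up to a constant,
\begin{equation}\label{local}
f=\sqrt2\,\Big({\rm Re}\,g+\sum_{i=1}^mc_i\log|z_i|\Big).
\end{equation}
A change of coordinates only adds a holomorphic map to $g$. So $1,g_1,\ldots,g_n$ generate a global fractional ideal, which is trivial on $M$. Its formation commutes with modifications over $Z$ that keep normal crossings, since each $z_i$ becomes a monomial times a unit. After such a modification, we may assume that this ideal is $\cO(\Delta)$, where $\Delta$ is an effective divisor supported on $Z$. Let $s_\Delta$ be the canonical section of $\cO(\Delta)$, and let us fix a smooth metric on this line bundle.

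\begin{lemma}\label{Ends}
The support of $\Delta$ is $Z$, and $|f|\,|s_\Delta|$ is bounded between two positive constants near $Z$. There is a smooth vector field $\xi$ on $M$ such that $d\rho(\xi)\ge\rho$ near $Z$ and such that $\varphi(\xi)\otimes s_\Delta$ extends to a smooth section of $\widetilde T\otimes\cO(\Delta)$ without zeros on $Z$.
\end{lemma}
\proof Suppose that a component of $Z$ is not in the support of $\Delta$. At a generic point of it, $g$ is holomorphic. The relation $\varphi\cdot\varphi=0$ then gives $c_1\cdot c_1=0$, so $c_1=0$. Hence $\varphi$ is holomorphic at this point, which contradicts the completeness of $M$.

In coordinates centered at a point of $Z$, we now have $g=z^{-h}u$, where $z^h=z_1^{h_1}\cdots z_m^{h_m}$ is an equation of $\Delta$, all the $h_i$ are positive, $u$ is holomorphic and $u(0)\neq0$. Let $\xi_0$ be the real vector field corresponding to $-z_1\partial/\partial z_1$. The map $z^h\varphi(\xi_0)$ is holomorphic and its value at $0$ is $h_1u(0)$. By (\ref{Weier}), $u(0)\cdot u(0)=0$. This implies that $\sqrt2\,|{\rm Re}(tu(0))|=|t|\,|u(0)|$ for all $t\in\C$. From (\ref{local}) we deduce that, as $z\to0$,
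$$|z^h|\,|f|\to|u(0)|,\qquad df(\xi_0)=h_1f+o(|f|).$$
In particular, $d\rho(\xi_0)\ge\rho$ near $0$.

We glue the fields $\xi_0$, and the zero field away from $Z$, by a partition of unity on $Y$. The resulting field $\xi$ satisfies $d\rho(\xi)\ge\rho$ near $Z$. The section $\varphi(\xi)\otimes s_\Delta$ of $\C^n\otimes\cO(\Delta)$ is smooth on $Y$, and it lies in $\widetilde T\otimes\cO(\Delta)$ by continuity. Near $Z$ we have $|\varphi(\xi)|=|\xi|\ge|f|/2$ by (\ref{rho}), so this section does not vanish on $Z$. \endproof

\begin{proposition}\label{GB}
If $f$ is algebraic, then $f$ is proper and
$$\mu_k=(-1)^k\int_Yc_k(\widetilde T)\,c_1(\cO(\Delta))^{d-k},\qquad\chi(M)=\sum_{k=0}^d(-1)^k\mu_k.$$
\end{proposition}
\proof Properness follows from Lemma \ref{Ends}. By the same lemma, the local functions $\tau+\log|z^h|^2$ are bounded near $Z$. They are plurisubharmonic outside $Z$, so they extend to the plurisubharmonic weights of a locally bounded metric on $\cO(\Delta)$. The curvature current of this metric is equal to $\alpha$ on $M$. By Bedford and Taylor \cite{BT}, its $e$-th power is a closed positive current in the class $c_1(\cO(\Delta))^e$ and has no mass on $Z$. The form $\gamma_k$ extends to a smooth representative of $(-1)^kc_k(\widetilde T)$. So the first equality follows from (\ref{mass}).

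For $s$ large, $M$ retracts onto $\{\rho\le s\}$. The field $\xi$ points outwards along the boundary of this set and has no zero outside it. By the Poincar\'e-Hopf theorem, $\chi(M)$ is the algebraic number of zeros of $\xi$, which is that of $\varphi(\xi)\otimes s_\Delta$ on $Y$. Therefore
$$\chi(M)=\int_Yc_d(\widetilde T\otimes\cO(\Delta))=\sum_{k=0}^d\int_Yc_k(\widetilde T)\,c_1(\cO(\Delta))^{d-k},$$
which is the second equality. \endproof

We can now state the main result.

\begin{theorem}\label{Main}
Let $f:M\to\R^n$ be a minimal isometric immersion of a connected complete K\"ahler manifold of complex dimension $d\ge1$. Then $f$ is algebraic if and only if
$$\liminf_{r\to+\infty}\frac1{r^{2d-2}}\int_{D_r(p)}|\Scal|\,dv<\infty.$$
In this case $f$ is proper, each of the limits below is an integer, and
$$\chi(M)=\sum_{e=0}^d\lim_{r\to+\infty}\frac{1}{e!\,b_{2e}\,r^{2e}}\int_{D_r(p)}{\rm ch}_{d-e}(M)\wedge\kappa^e.$$
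\end{theorem}
\proof By Proposition \ref{Limits}, the condition means that $\mu_1<\infty$. We apply Propositions \ref{Algebraic} and \ref{GB}, noting that $e!\,b_{2e}=\pi^e$. \endproof

For $d=1$, this is the theorem of Chern and Osserman together with the formula of Jorge and Meeks \cite{JM}.

\begin{corollary}
Let $f:M\to\C^m$ be a holomorphic immersion of a connected complex manifold, whose induced metric is complete. Then $\mu_1<\infty$ if and only if $M$ has the structure of an affine algebraic variety for which $f$ is a finite morphism.
\end{corollary}
\proof Here $\varphi=\frac1{\sqrt2}(df,-i\,df)$. If $f$ is a morphism, then $\varphi$ is rational and $\mu_1<\infty$. Conversely, if $\mu_1<\infty$, then $f$ has poles of finite order along $Z$ by Lemma \ref{Ends}. So it is a proper morphism with finite fibres. Hence it is finite and $M$ is affine. \endproof

\begin{corollary}
If $f(M)$ is not an affine plane, then
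$$\lim_{r\to+\infty}\frac{1}{b_{2d-2}\,r^{2d-2}}\int_{D_r(p)}|\Scal|\,dv\in\{4\pi,8\pi,12\pi,\ldots\}\cup\{+\infty\}.$$
\end{corollary}
\proof The limit is $4\pi\mu_1$. The number $\mu_1$ is positive by Proposition \ref{Limits}, and it is an integer when it is finite. \endproof

\begin{remark}
In Theorem \ref{Main}, the scalar curvature cannot be replaced with the volume. The product of Scherk's singly periodic surface with $\C^{d-1}$ has $\mu_0<\infty$ and infinite topological type. So Stoll's theorem does not extend to minimal K\"ahler submanifolds.
\end{remark}

\section{Entire analytic sets and the global Euler obstruction}
Let $X\subset\C^n$ be an irreducible closed analytic set of dimension $d$, $0<d<n$, with arbitrary singularities. We study the numbers $\mu_k$ defined in (\ref{Eu}).

Let $N$ be the set of pairs $(x,[\xi])$, where $x\in X_{\rm reg}$ and $\xi$ is a non-zero linear form on $\C^n$ that vanishes on $T_xX$. It is a manifold of dimension $n-1$. With such a pair we associate the symmetric complex bilinear form $B=\xi\circ II_x$ on $T_xX$. The tangent vectors to $N$ are the pairs $(v,\eta)$, with $\eta$ taken modulo $\xi$, such that
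\begin{equation}\label{tangent}
v\in T_xX,\qquad\eta_{\vert T_xX}=-B(v,\cdot).
\end{equation}
So the projection $N\to\PP^{n-1}$ has rank $n-d-1+{\rm rank}\,B$. We denote by $\nu$ the maximal rank of the forms $B$.

For $1\le k\le d$ and for a subspace $W$ of dimension $d-k+1$ of $(\C^n)^*$, let $N_W$ be the subset of $N$ where $\xi\in W$. Its image $P_W\subset X_{\rm reg}$ is a polar variety. The following lemma is classical (see \cite{Gr}).

\begin{lemma}\label{Crofton}
Let $1\le k\le d$. The limit $\mu_k$ exists in $[0,+\infty]$, and it is non-zero if and only if $k\le\nu$. If it is finite, then for almost all $W$ the closure $\overline{P_W}$ is algebraic and is empty or of pure dimension $d-k$.
\end{lemma}
\proof The set $P_W$ is the preimage by the Gauss map of a Schubert variety of class $c_k(\mathcal T^*)$. For almost all $W$, the Gauss map is transverse to the strata of this variety, so $P_W$ is empty or of pure dimension $d-k$. Its closure is analytic, because the Nash transformation is proper. The average of the Schubert varieties is the invariant form in their class. Hence
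$$\int_{X_{\rm reg}\cap B_R}\gamma_k\wedge\kappa^{d-k}=\int\Big(\int_{P_W\cap B_R}\kappa^{d-k}\Big)dW.$$
By Lelong's monotonicity theorem and monotone convergence, $\mu_k$ is the average of the densities at infinity of the sets $\overline{P_W}$. It is non-zero exactly when $\PP(W)$ meets the image of $N$ with positive probability, that is when $(n-d-1+\nu)+(d-k)\ge n-1$. If it is finite, then almost every $\overline{P_W}$ has finite density at infinity, and is algebraic by Stoll's theorem \cite{St}. \endproof

We say that a point $(x,[\xi])$ of $N_W$ is {\bf regular} if the only elements of $W$ that vanish on $T_xX$ are the multiples of $\xi$, and if $B$ is non-degenerate on the $k$-dimensional space
$$E=\{v\in T_xX\ :\ \eta(v)=0\hbox{ for all }\eta\in W\}.$$
This is an open condition on $(x,[\xi],W)$. If ${\rm rank}\,B\ge k$, it holds for a generic $W$ containing $\xi$.

\begin{lemma}\label{Slice}
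Assume that $\overline{P_W}$ is algebraic of dimension $d-k$. Near a regular point, $N_W$ is a manifold of dimension $d-k$ contained in an algebraic subset of $\C^n\times\PP^{n-1}$ of the same dimension.
\end{lemma}
\proof We use (\ref{tangent}). Since $E\cap\ker B=0$, the projection $N\to\PP^{n-1}$ is transverse to $\PP(W)$. So $N_W$ is smooth of dimension $d-k$. Its tangent space projects isomorphically onto
$$E'=\{v\in T_xX\ :\ B(v,E)=0\}.$$
Thus $N_W$ is locally a graph over a connected submanifold $P'$ of $P_W$ of dimension $d-k$, with $T_xP'=E'$. As $T_xX=E\oplus E'$, an element of $W$ that vanishes on $T_xP'$ vanishes on $T_xX$, and so is a multiple of $\xi$. This holds at all nearby points. The manifold $P'$ lies in an irreducible component of $\overline{P_W}$, whose tangent space depends rationally on $x$. Hence $[\xi]$ is a rational function of $x$ on this component. \endproof

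\begin{theorem}\label{Analytic}
Let $X\subset\C^n$ be an irreducible closed analytic set of dimension $d$. Assume that $\mu_k<\infty$ and $\mu_{k+1}\ne0$ for some $k\in\{0,\ldots,d-1\}$. Then $X$ is algebraic. Consequently, all the $\mu_l$ are integers and ${\rm Eu}(X)=\sum_{l=0}^d(-1)^l\mu_l$.
\end{theorem}
\proof For $k=0$, this is Stoll's theorem. Let $k\ge1$ and let $j=n-d+k-1$ be the codimension of the subspaces $W$. By Lemma \ref{Crofton}, there is a point $o=(x_0,[\xi_0])$ of $N$ where ${\rm rank}\,B\ge k+1$. The projection $N\to\PP^{n-1}$ has rank at least $j+1$ at $o$.

Let $w_1,\ldots,w_{n-1}$ be the affine coordinates on $\PP^{n-1}$ given by a choice of homogeneous coordinates. For $1\le i\le j+1$, we obtain a subspace $W$ by fixing the values of the $w_l$ with $l\le j+1$ and $l\ne i$. We call it a subspace of type $i$. For almost every choice of homogeneous coordinates, the following properties hold:
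\begin{itemize}
\item $w_1,\ldots,w_{j+1}$ are defined at $o$ and have independent differentials on $T_oN$,
\item for each $i$, the point $o$ is regular for the subspace of type $i$ containing $\xi_0$,
\item for each $i$, almost every subspace of type $i$ satisfies the conclusion of Lemma \ref{Crofton}.
\end{itemize}
The third property follows from Fubini's theorem.

We complete $w=(w_1,\ldots,w_{j+1})$ to a chart $(w,t)$ of $N$ near $o$, defined on a small polydisc. We choose the $d-k-1$ functions $t$ among the other affine coordinates of $\C^n\times\PP^{n-1}$. Every affine coordinate is then a holomorphic function $h(w,t)$ on $N$. For $W$ of type $i$, the functions $(w_i,t)$ are coordinates on $N_W$, and all the points of $N_W$ in the polydisc are regular. By Lemma \ref{Slice}, $h$ is an algebraic function of $(w_i,t)$ for almost all values of the other $w_l$.

So $h$ is algebraic in each single variable $z$, for almost all values of the remaining ones. The existence of a relation of degree at most $m$ is the identical vanishing of the Wronskian in $z$ of the functions $z^ah^b$, $a+b\le m$. For some $m$, this happens on a set of positive measure, and therefore everywhere. By a theorem of Bochner and Martin (\cite{BM}, Chapter IX), a holomorphic function on a polydisc which is algebraic in each variable separately is algebraic.

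Hence the germ of $N$ at $o$ lies in an irreducible algebraic variety of dimension $n-1$. The projection of this variety to $\C^n$ has generic rank $d$. So the germ of $X$ at $x_0$ lies in an irreducible algebraic variety $X'$ of dimension $d$. Since $X$ and $X'$ are irreducible as analytic sets, $X=X'$.

The numbers $\mu_l$ are now the degrees of $X$ and of its generic polar varieties. The last equality is Corollary 5.3 of \cite{Du}. \endproof

The theorem covers all the indices $k<\nu$. We end by showing that it fails for the last non-zero term.

\begin{proposition}\label{Examples}
For $2\le k\le d$, there is a smooth closed transcendental hypersurface of $\C^{d+1}$ with $\nu=k$ and $\mu_k=1$. For every $c\in(0,1)$, there is a smooth closed hypersurface of $\C^5$, biholomorphic to $\C^4$, with $\mu_4=c$.
\end{proposition}
\proof Let $X$ be the graph of an entire function $g$ on $\C^d$. By the proof of Lemma \ref{Crofton}, $\mu_d$ is the mean number of points in the fibres of $\nabla g:\C^d\to\C^d\subset\PP^d$.

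For $g=z_1z_2+e^{z_1}+z_3^2+\cdots+z_k^2$, the map $\nabla g$ is an automorphism of $\C^k$. The product of the graph with $\C^{d-k}$ has $\nu=k$, and its generic polar variety of codimension $k$ is an affine subspace. This gives the first example.

Let $G:\C^2\to\Omega$ be a biholomorphism onto a Fatou-Bieberbach domain which is not dense in $\C^2$ (see \cite{RR}). Let $g(z,w)=w\cdot G(z)$ on $\C^2\times\C^2$. Then $\nabla g=({}^tdG(z)\,w,G(z))$ is a biholomorphism onto $\C^2\times\Omega$. So $\mu_4$ is the measure of $\C^2\times\Omega$ in $\PP^4$. Let us replace $G$ with $s(G-y)$, where $s>0$ and $y\in\C^2$. The measure depends continuously on $(s,y)$. As $s\to+\infty$, it tends to $1$ if $y\in\Omega$ and to $0$ if $y\notin\overline\Omega$. So it takes every value in $(0,1)$. \endproof

\begin{remark}
We do not know whether Theorem \ref{Analytic} extends to minimal K\"ahler submanifolds when $k\ge2$. Its proof applies Stoll's theorem to the polar varieties, and this theorem is not available there.
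\end{remark}

\end{document}
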